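\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\ket}[1]{\left|#1\right\rangle}

\begin{document}

\title{Analytic Rates for Atom-Dimer Exchange in a Three-Component Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Efimov interference can suppress exchange reactions between ultracold atoms and weakly bound dimers. The rates have so far been known numerically, or as scaling laws with undetermined amplitudes and phases. We derive them analytically from the zero-range theory. For arbitrary ratios of the three scattering lengths we find the exact line shape of the reaction $\ket{3}+\ket{12}\rightarrow\ket{1}+\ket{23}$ and its connection to the Efimov resonance in the product channel. For $a_{23}\ll a_{12},|a_{13}|$ we obtain the branching ratio in closed form. The exchange minima lie at $\kappa_*a_{23}=0.489$, where $\kappa_*$ is the three-body parameter, and we give their shift through second order in the ratios. When all three scattering lengths are well separated we also obtain the absolute rate of every inelastic channel of the shallowest dimer.
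\end{abstract}

\maketitle

Three particles with resonant short-range interactions feel a scale-invariant attraction, which binds the series of trimers discovered by V.~Efimov \cite{efimov}. Its strength depends on the number of resonant pairs. For equal masses the scaling factor is $e^{\pi/s_0}\approx22.7$, with $s_0\approx1.00624$, if all three pairs are resonant. It is $e^{\pi/s_1}\approx1986$, with $s_1\approx0.41370$, if only two are. Short-range physics enters through a three-body parameter $\kappa_*$ and through a parameter $\eta$ that describes decay into deep dimers \cite{review}.

Near overlapping Feshbach resonances several shallow dimers coexist, and a collision can turn one into another \cite{knoop}. T.~Lompe et al.\ studied such collisions with $^6$Li atoms in three hyperfine states \cite{lompe}. They found two loss resonances in the $\ket{1}$-$\ket{23}$ mixture, also seen in \cite{nakajima}, and no structure in the $\ket{2}$-$\ket{13}$ mixture. In the $\ket{3}$-$\ket{12}$ mixture they found minima at 610\,G and 695\,G. They attributed these to interference in the exchange reaction and suggested a universal connection with the resonances.

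Such minima had been predicted by J.~P.~D'Incao and B.~D.~Esry \cite{dincao}. Their formulas require widely different scattering lengths and leave the amplitudes and phases undetermined, so they could not be fitted to the data. H.-W.~Hammer et al.\ then solved the zero-range equations numerically for $^6$Li \cite{hammer}, and finite-range models were studied in \cite{naidon}. The exact solutions known to us \cite{macek,gogolin,helfrich} involve a single scattering length and contain no exchange channel.

In this Letter we first derive the line shape of the exchange reaction for arbitrary scattering lengths, eqs.~(\ref{branch}) and (\ref{line}). We then calculate the position and strength of the interference, eqs.~(\ref{C0}) and (\ref{zero}), and the absolute rates for three separated scales, eqs.~(\ref{rates}) and (\ref{rateneg}). The first step is an application of Efimov's radial law \cite{radial,review}. For the others we take the Mellin transform method of \cite{gogolin,helfrich} and extend it to the junction of two different Efimov channels, and from there to negative energy and three finite scattering lengths.

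We consider zero total angular momentum and equal masses, and set $\hbar=m=1$. Each pair is labeled by the third atom, so that $\gamma_1=1/a_{23}>0$, $\gamma_2=1/a_{13}$ and $\gamma_3=1/a_{12}$. At energy $-\kappa^2$ the amplitudes $f_i(p)$ for the motion of atom $i$ relative to the other two obey \cite{stm,naidon}
\begin{multline}
\Big(\sqrt{\tfrac34p^2+\kappa^2}-\gamma_i\Big)f_i(p)\\
=\sum_{j\ne i}\int\frac{d^3p'}{(2\pi)^3}\frac{4\pi f_j(p')}{p^2+p'^2+\mathbf p\cdot\mathbf p'+\kappa^2}.
\label{stm}
\end{multline}
We measure lengths in units of $a_{23}$ and write $y=\sqrt3p/2=Y-q/Y$, with $q=\kappa^2/4$ and $Y=e^t$. We continue $u_i=pf_i$ as an odd function of $y$ and define $\psi_i=(Y+q/Y)u_i$. The integral then becomes a convolution of $\psi_j$ with $\frac{2}{\sqrt3\pi}\ln\frac{2\cosh t+1}{2\cosh t-1}$ \cite{gogolin}, which multiplies $e^{\nu t}$ by
\begin{equation}
g(\nu)=\frac{4\sin(\pi\nu/6)}{\sqrt3\,\nu\cos(\pi\nu/2)} .
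\end{equation}
With $\hat\gamma={\rm diag}(\gamma_i)$, eq.~(\ref{stm}) reads
\begin{equation}
M(\partial_t)\psi=\hat\gamma u,\qquad M_{ij}=\delta_{ij}-g\,(1-\delta_{ij}).
\label{M}
\end{equation}
On the imaginary axis $g$ falls monotonically from $g_0=2\pi/\sqrt{27}$ to zero, with $g(is_1)=1$ and $g(is_0)=1/2$. All other roots of $g=\pm1$ and $g=1/2$ are real, apart from $-is_1$ and $-is_0$, because $\nu^2$ is an eigenvalue of a self-adjoint hyperangular problem \cite{efimov,review}. The boundary condition at large $Y$ is
\begin{equation}
\psi\propto(1,1,1)\left(e^{i\chi}-e^{-2\eta}e^{-i\chi}\right),\quad \chi=s_0\ln\frac{2Y}{\kappa_*}.
\label{bc}
\end{equation}
For $\eta=\gamma_i=0$ it gives a trimer at energy $-\kappa_*^2$. As usual, $\kappa_*$ is defined up to powers of $e^{\pi/s_0}$.

Equation (\ref{M}) is real and symmetric, and the boundary terms in its Green identity define the fluxes. A wave $\psi=An\,e^{\pm ist}$ with $M(is)n=0$ carries the flux $J=|A|^2\,n\cdot\partial_sM(is)n$. It moves towards small distances for the upper sign. A pole $u_i\simeq c/(\sqrt{y^2+\kappa^2}-\gamma_i\mp i0)$ is an atom-dimer wave with $J=2\pi|c|^2\gamma_i/\sqrt{\gamma_i^2-\kappa^2}$. It is outgoing for the upper sign. Let $I_j$ and $O_j$ be the flux-normalized amplitudes of the inward and outward waves, where $j=0$ denotes the waves at large $Y$. Any two solutions then satisfy
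\begin{equation}
I_0O_0'-O_0I_0'=\sum_{j\ {\rm open}}\left(I_jO_j'-O_jI_j'\right).
\label{green}
\end{equation}
Taking the second solution to be the complex conjugate of the first gives flux conservation. The radial law states that, before eq.~(\ref{bc}) is imposed, there are $N+1$ independent solutions if $N$ atom-dimer channels are open \cite{radial,review}.

For the $\ket{3}$-$\ket{12}$ mixture we take $a_{12}>a_{23}$ and an energy at which only channels 1 and 3 are open. In $^6$Li this describes the threshold of channel 3 below 730\,G. Among the three real solutions there is a combination $v$ with no wave at all in channel 3. We write its behavior at large $t$ as $\cos(s_0t+\delta)$, and define $C=|I_0^v/I_1^v|^2$. We exclude the degenerate cases $C=0$ and $C=\infty$, in which either exchange is absent for every $\kappa_*$ or $v$ is a bound state in the continuum. Both $\delta$ and $C$ are independent of $\kappa_*$ and $\eta$.

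We choose the phases of $I_0$ and $O_0$ such that $I_0^v=O_0^v$. Then eq.~(\ref{bc}) becomes $O_0=\xi I_0$, with
\begin{equation}
\xi=e^{2i\theta-2\eta},\qquad \theta=s_0\ln\frac{\kappa_*a_{23}}{2}+\delta+\frac\pi2 .
\label{theta}
\end{equation}
The scattering state has $I_1=0$ and $I_3=1$. Inserting it together with $v$ into eq.~(\ref{green}) gives $|O_1|^2=C|1-\xi|^2|I_0|^2$. The flux into deep dimers is $(1-|\xi|^2)|I_0|^2$. The rate constants for exchange and for relaxation are therefore in the ratio
\begin{equation}
\frac{\beta_{23}}{\beta_{\rm deep}}=2C\,\frac{\sin^2\theta+\sinh^2\eta}{\sinh2\eta}.
\label{branch}
\end{equation}
For $\eta=0$ the exchange rate has exactly one zero per Efimov period, of the type known from Fano resonances \cite{fano}. For $\eta>0$ the ratio varies between $C\tanh\eta$ and $C\coth\eta$. No separation of scales is needed.

To find $|I_0|^2$ we use the solution $X$ with $I_1^X=I_3^X=0$ and write $O_0^X/I_0^X=\xi_1=e^{2i\theta_1+2\eta_1}$. Pairing $X$ with the scattering state gives $I_0(\xi_1-\xi)=O_3^X/I_0^X$. Pairing it with $v$ gives $|O_1^X/I_0^X|^2=C|1-\xi_1|^2$. At the threshold of channel 3 the flux $|O_3^X|^2$ vanishes linearly in the collision momentum, so flux conservation gives $|O_1^X/I_0^X|^2=|\xi_1|^2-1$. Hence at threshold
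\begin{align}
\beta_{\rm deep}&=\frac{B\sinh2\eta}{D},\quad C=\frac{\sinh2\eta_1}{2(\sin^2\theta_1+\sinh^2\eta_1)},\nonumber\\
D&=\sin^2(\theta-\theta_1)+\sinh^2(\eta+\eta_1),
\label{line}
\end{align}
where $B$, $\theta_1$ and $\eta_1$ depend only on the scattering lengths.

Pairing $X$ with the state $I_1=1$, $I_3=0$ shows in the same way that a $\ket{1}$-$\ket{23}$ collision at this total energy relaxes with probability $\sinh2\eta\,\sinh2\eta_1/D$. The two mixtures thus share one resonance. Its intrinsic width $\eta_1$ and its distance $\theta_1$ from the exchange minimum fix the branching ratio exactly.

To calculate $\delta$ and $C$ we first solve eq.~(\ref{M}) for $\kappa=0$, with one pair at $\gamma=1$ and the other interacting pairs at $\gamma=0$. For the first pair we write $u=\int\frac{d\nu}{2\pi i}W(\nu)e^{\nu t}$. Then
\begin{equation}
W(\nu-1)=R(\nu)W(\nu),\quad R=\frac{\nu^2-\sigma^2}{\nu^2+s^2}\,e^{\ell(\nu)},
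\label{rec}
\end{equation}
where $R$ is the corresponding diagonal element of $M^{-1}$ and the second equation defines $\ell$. We need the cases of three and of two interacting pairs:
\begin{align}
{\rm I}:\ R&=\frac{1-g}{(1+g)(1-2g)},& s&=s_0,& \sigma&=is_1,\nonumber\\
{\rm II}:\ R&=\frac1{1-g^2},& s&=s_1,& \sigma&=1 .
\end{align}
In both, $\ell$ is real, even and smooth on the imaginary axis and decays as $\nu^{-2}$. For $-1<{\rm Re}\,\nu<0$ we define
\begin{equation}
F(\nu)=\frac12\int_{-\infty}^\infty d\tau\,\ell(i\tau)\cot\pi(\nu-i\tau).
\label{F}
\end{equation}
Its boundary values obey $F(\nu-1)-F(\nu)=\ell(\nu)$, and $F(-1-\nu)=-F(\nu)$. Therefore eq.~(\ref{rec}) is solved by $W=Q(z)\bar W(\nu)$, where $z=e^{2\pi i\nu}$, $Q=b_-/z+b_0+b_+z$ and
\begin{multline}
\bar W=\Gamma(\nu+1+is)\,\Gamma(\nu+1-is)\\
\times\Gamma(\sigma-\nu)\,\Gamma(-\sigma-\nu)\,e^{F(\nu)} .
\label{W}
\end{multline}
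Higher powers of $z$ would make $W$ grow exponentially. In case I the full solution is $\psi=\int\frac{d\nu}{2\pi i}M^{-1}(1,0,0)^TWe^{\nu t}$, on a contour that passes to the right of $\pm is_0$ and to the left of $\pm is_1$. Shifting the contour by one unit crosses no pole of $W(\nu-1)$, which verifies eq.~(\ref{M}).

All fluxes follow from the reflection formula of the gamma function, which gives
\begin{multline}
\bar W(\nu)\bar W(-1-\nu)\\
=\frac{4\pi^4}{(\cosh2\pi s-\cos2\pi\nu)(\cos2\pi\sigma-\cos2\pi\nu)} .
\label{prod}
\end{multline}
At large $t$ the first component of $\psi$ is $rQ(1/\rho)e^{ist}+r^*Q(\rho)e^{-ist}$. Here $\rho=e^{2\pi s}$ and $r$ is the residue of $\bar W$ at $-1+is$. The flux per squared amplitude is $m'=\partial_s[1/R(is)]$. Equation (\ref{rec}) gives $\bar W(-is)=im'r^*$, so the residue of eq.~(\ref{prod}) at $-1+is$ determines $m'|r|^2$.

The atom-dimer waves come from the limits of $W$ at ${\rm Im}\,\nu\to\mp\infty$. By eq.~(\ref{prod}) these have modulus $4\pi^2|b_\pm|$, and they produce the poles $u\simeq\pm W(\mp i\infty)/[2\pi i(t\mp i0)]$. Altogether
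\begin{align}
J_{\rm Efimov}^{\rm in,\,out}&=\frac{2\pi^3\,|Q(\rho^{\mp1})|^2}{\sinh2\pi s\,(\cosh2\pi s-\cos2\pi\sigma)},\nonumber\\
J_{\rm dimer}^{\rm in,\,out}&=8\pi^3|b_\mp|^2 .
\label{flux}
\end{align}

Case I describes distances of order $a_{23}$ when $\gamma_2$, $\gamma_3$ and $\kappa$ are of order $\epsilon\ll1$. Its poles at $\pm is_1$ are waves of the two-pair Efimov problem, which connect to channels 2 and 3 at distances of order $1/\epsilon$. The solution $v$ is the one without these waves, $Q=\cosh2\pi s_1-\cos2\pi\nu$. For $\epsilon\to0$, eq.~(\ref{flux}) gives
\begin{equation}
C_0=\frac{\cosh2\pi s_0-\cosh2\pi s_1}{\sinh2\pi s_0}=0.976 ,
\label{C0}
\end{equation}
and the phase is $\delta_0=\arg r$, that is
\begin{align}
\delta_0={}&\arg\left[\Gamma(2is_0)\Gamma(1-is_0+is_1)\Gamma(1-is_0-is_1)\right]\nonumber\\
&-\frac12\,{\rm P}\!\!\int d\tau\,\ell(i\tau)\coth\pi(s_0-\tau).
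\label{delta0}
\end{align}
The two terms are $-0.965$ and $0.811$, so that $\delta_0=-0.154$ \cite{note_numbers}. As a check we have applied eq.~(\ref{W}) to identical bosons, for which $R=1/(1-2g)$, $s=s_0$ and $\sigma=1$. The solution $Q=1$ has no dimer wave and puts the recombination minimum at $\kappa_*a=0.3165$, the known value \cite{review,gogolin}.

The corrections to $v$ can also be found explicitly. The transform $U$ of the vector $u$ obeys
\begin{equation}
U(\nu-1)+qU(\nu+1)=M^{-1}(\nu)\,\hat\gamma\,U(\nu).
\label{full}
\end{equation}
We set $U=(1,H_2,H_3)W$ and $W(\nu-1)=Re^{L}W(\nu)$, with $R$ from case I. The first column of $M^{-1}$ is $R\,(1,h,h)^T$, where $h=g/(1-g)$. Let $G$ be the inverse of the lower $2\times2$ block of $M$, and abbreviate $h_n=h(\nu+n)$ and $R_n=R(\nu+n)$. The first row of eq.~(\ref{full}), and the other rows minus $h$ times the first, give
\begin{align}
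e^L&=1+h_0\sum_{j=2,3}\gamma_jH_j-\frac{q}{R_0R_1}+O(\epsilon^3),\nonumber\\
H_j&=h_1+\frac{h_2}{R_1}\sum_{k=2,3}G_{jk}(\nu+1)\gamma_k+O(\epsilon^2).
\end{align}
The matrix $G/R$ has the eigenvalue $(1+2h)(1-h)$ on $(1,1)$ and $1-h$ on $(1,-1)$. With $x_\pm=a_{23}/a_{12}\pm a_{23}/a_{13}$ we find, through second order,
\begin{align}
L={}&x_+h_0h_1-\tfrac12x_+^2h_0^2h_1^2-\frac q{R_0R_1}\nonumber\\
&+\tfrac12h_0h_2(1-h_1)\left[x_-^2+x_+^2(1+2h_1)\right].
\label{L}
\end{align}
This function is analytic for $0<{\rm Re}\,\nu<1$ and tends to $-q$ at $\pm i\infty$. As in eq.~(\ref{F}), the leading-order $W$ is therefore multiplied by $e^{\phi}$, where for $|{\rm Re}\,\nu|<1/2$
\begin{equation}
\phi=q\nu+\frac12\int d\tau\left[L(\tfrac12+i\tau)+q\right]\cot\pi(\nu-\tfrac12-i\tau).
\end{equation}
By the recurrence, the residue at $-1+is_0$ acquires the factor $e^{L(is_0)+\phi(is_0)}$. Since $L(\nu^*)=L(\nu)^*$, its phase gives
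\begin{equation}
\delta=\delta_0+{\rm Im}\,L(is_0)-\frac12\int\frac{d\tau\,\sinh2\pi s_0\;{\rm Re}\,L(\frac12+i\tau)}{\cosh2\pi s_0+\cosh2\pi\tau}.
\label{delta}
\end{equation}
At first order the atom-dimer flux is unchanged, so $\ln(C/C_0)=2\,{\rm Re}[L(is_0)+\phi(is_0)]=-0.27x_++O(\epsilon^2)$.

It remains to match this solution to the outer region $Y\sim\epsilon$, where the expansion fails. Its behavior at small $Y$ is set by the poles of $U$. No poles arise at $\pm is_1-n$, because $M^{-1}$ is regular there. The zero of $R$ at $\nu=1$ produces a simple pole, which does not propagate to $\nu=2$ since $1/R(2)=0$. Equation (\ref{full}) at $\nu=0$ gives it a partner at $\nu=-1$ with $-q$ times its residue. We keep both to the right of the contour, so that they combine into the odd function $y$. The next poles come from the first positive root of $g=1$, which is $\mu\approx3.45$. At order $\epsilon^n$ the leftmost of them lies at $\mu-1-n$. Thus
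\begin{equation}
u_i=c_iy+\sum_nO\!\left(\epsilon^nY^{\mu-1-n}\right).
\end{equation}
The first term is a constant in $f_i$. In position space it is a delta function, which does not reach the outer region. The others contribute $O(\epsilon^\mu)$ to $\psi$ at $Y\sim\epsilon$.

Any wave that these terms excite in channel 3 can be canceled by a homogeneous outer solution of the same size. This adds $s_1$ waves of order $\epsilon^\mu$ to the inner problem and changes $\delta$ only at that order. Here we assume that the outer problem couples channel 3 to the $s_1$ waves; otherwise the rates would vanish at leading order. The error of eq.~(\ref{delta}) is then $O(\epsilon^3)$. Evaluating the integrals \cite{note_numbers} and setting $\theta=0$, we find the exchange minima at
\begin{align}
\kappa_*a_{23}=0.489\exp\big[&-0.078x_++0.014x_+^2+0.343x_-^2\nonumber\\
&-0.095(\kappa a_{23})^2+O(\epsilon^3)\big],
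\label{zero}
\end{align}
up to powers of $22.7$. At the $\ket{3}$-$\ket{12}$ threshold $\kappa=1/a_{12}$. The construction also leaves only waves of order $\epsilon^\mu$ in channel 2 when that channel is open. To this accuracy eqs.~(\ref{branch}) and (\ref{zero}) therefore hold for the production of $\ket{23}$ dimers in the $\ket{2}$-$\ket{13}$ mixture as well, with $\kappa=1/a_{13}$.

We can compare eq.~(\ref{zero}) with published numerical solutions. For $^6$Li we use the scattering lengths of \cite{bartenstein} and $\kappa_*\approx6.9\times10^{-3}/a_0$ \cite{braaten}, where $a_0$ is the Bohr radius. The lower minimum is then at $a_{23}\approx69\,a_0$, or 600\,G, in both mixtures. These are the positions found in \cite{hammer}, and eq.~(\ref{zero}) explains why they coincide. At this field $a_{23}$ is close to the range of the potential, so the comparison tests the formula and not the zero-range model.

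The expansion remains useful even for $\epsilon\sim1$. For three equal scattering lengths $a$, exchange vanishes when the bosonic atom-dimer scattering length $a\{1.46+2.15\cot[s_0\ln(\kappa_*a/0.0708)]\}$ equals the fermionic one, $1.18a$ \cite{review}. This happens at $\kappa_*a=0.38$, while eq.~(\ref{zero}) gives $0.40$. The upper numerical minimum in $^6$Li lies at 715\,G \cite{hammer}, where $x_+=0.74$ and $x_-=1.11$. There $\kappa_*a_{23}=0.57$ and eq.~(\ref{zero}) gives $0.65$, an error of $0.14$ in $\theta$ out of a period $\pi$. This is too large to locate that minimum in magnetic field, since the two sides of eq.~(\ref{zero}) vary there at similar rates. At 695\,G the formula requires $\kappa_*a_{23}\approx0.56$, about twice the value implied by the measured resonance at 685\,G. This supports the conclusion of \cite{hammer} that one zero-range parameter cannot describe both observed features.

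For the absolute rates we consider a dimer with scattering length $a_L$ at threshold and assume $a_L\gg|a_M|\gg a_{23}$, where $a_M$ is the remaining scattering length. For $a_L=a_{13}$ this is the $\ket{2}$-$\ket{13}$ mixture, and for $a_L=a_{12}$ it is the $\ket{3}$-$\ket{12}$ mixture. We work to leading order in both ratios and write $\rho_j=e^{2\pi s_j}$. At distances of order $a_{23}$ the solution is that of case I, with $b_-=0$ and $Q(\rho_0)=\xi Q(1/\rho_0)$. It reflects the $s_1$ wave with the amplitude
\begin{equation}
\omega=\frac{Q(\rho_1)}{Q(\rho_1^{-1})}=1-\frac{2\sinh(2\pi s_1)\,(1-\xi)}{\rho_0-\rho_1^{-1}+\xi\,(\rho_1^{-1}-\rho_0^{-1})},
\label{omega}
\end{equation}
apart from a constant phase.

At distances of order $|a_M|$ the pair 23 does not interact and case II applies, now with $t=\ln(y|a_M|)$ and with $u$ measured in units of $|a_M|$. In the region between the two scales both solutions are superpositions of $y^{\pm is_1}$. Matching them fixes the ratio $\zeta=Q(\rho_1)/Q(1/\rho_1)$ for case II:
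\begin{equation}
\zeta=\omega\,e^{2i\Phi},\qquad \Phi=s_1\ln\frac{|a_M|}{a_{23}}+\arg\frac{r_{\rm II}}{r_{\rm I}} .
\end{equation}
Here $r_{\rm I}$ is the residue of $\bar W$ at $is_1$ in case I, and $r_{\rm II}$ is its residue at $-1+is_1$ in case II. Equation (\ref{W}) gives $\arg(r_{\rm II}/r_{\rm I})=-2.197$ modulo $\pi$.

The incoming wave $f_L=(2\pi)^3\delta^3(\mathbf p)$ acts in eq.~(\ref{stm}) as a source $4\pi/p^2$ for $f_M$. For $a_M>0$ this gives
\begin{equation}
(1-g^2)\psi_M-u_M=2\sqrt3\pi a_Me^{-t}.
\end{equation}
The source is generated by the pole of $W$ at $\nu=-1$, if the contour for $u_M$ passes to its left and to the right of $-1\pm is_1$. The residue must equal $2\sqrt3\pi a_M$. Using $e^{2F(-1)}=e^{\ell(0)}=s_1^2/(g_0^2-1)$ in eq.~(\ref{W}), we obtain
\begin{equation}
|Q(1)|^2=12\,a_M^2\,(g_0^2-1)\sinh^2\pi s_1 .
\end{equation}
There is no incoming $M$ dimer, so $Q$ is linear in $z$. Hence $Q(1/\rho_1)=Q(1)(\rho_1+1)/(\rho_1+\zeta)$ and $b_+=Q(1/\rho_1)(\zeta-1)/(2\sinh2\pi s_1)$.

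To convert the fluxes (\ref{flux}) into rates, note that an outgoing wave $f_L=4\pi A/(p^2-k^2-i0)$ corresponds to the rate constant $6\pi k|A|^2$ and has $J=3\sqrt3\pi^3k|A|^2a_L$. Thus $\beta=2J/(\sqrt3\pi^2a_L)$. The rate $\beta_M$ for exchange into the $M$ dimer and the remaining rates are
\begin{align}
\beta_M&=\beta_0\,\frac{\rho_1|1-\zeta|^2}{|\rho_1+\zeta|^2},\nonumber\\
\beta_{23}+\beta_{\rm deep}&=\beta_0\coth(\pi s_1)\,\frac{\rho_1(1-|\zeta|^2)}{|\rho_1+\zeta|^2},\label{rates}\\
\beta_0&=\frac{16\sqrt3\,\pi(4\pi^2-27)}{27}\,\frac{\hbar a_M^2}{ma_L}\approx40.2\,\frac{\hbar a_M^2}{ma_L}.\nonumber
\end{align}
The sum in the second line is divided according to eq.~(\ref{branch}), with $C=C_0$ and $\delta=\delta_0$.

For $a_M<0$ there is no $M$ dimer and $R$ changes sign. Then $Q$ is a combination of $e^{\pm i\pi\nu}$, and the sum of its values at $\nu=\pm is_1$ is $2\cosh\pi s_1$ times its value at $\nu=0$. The same steps give
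\begin{equation}
\beta_{23}+\beta_{\rm deep}=\beta_0\coth(\pi s_1)\,\frac{1-|\zeta|^2}{|1+\zeta|^2}.
\label{rateneg}
\end{equation}

These results fix the constants left open in \cite{dincao} for these orderings. They also show that the oscillation in $|a_M|/a_{23}$ does not require an independent short-range phase and inelasticity. The parameters $\kappa_*$ and $\eta$ enter the total rate only through $\omega$, and eq.~(\ref{omega}) gives $|1-\omega|<0.05$ for all their values. A similar decoupling from short-range physics has been found in heteronuclear recombination \cite{ulmanis}. The rate $\beta_M$ therefore has a nearly parameter-free minimum at $a_M/a_{23}\approx2.0\times10^2$, and its maximum is about $14\,\hbar a_M^2/(ma_L)$. Away from that minimum $\beta_M$ dominates the loss and hides the zeros of $\beta_{23}$. The scales are not well separated in $^6$Li, but this accounts qualitatively for the featureless $\ket{2}$-$\ket{13}$ loss \cite{lompe} and for its weak dependence on $\kappa_*$ and $\eta$ \cite{hammer}.

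In summary, we have derived the line shape of atom-dimer exchange for arbitrary scattering lengths and related it exactly to the resonance in the product channel. When the product dimer is the most strongly bound by a wide margin, the strength and position of the interference follow in closed form, the position through second order. For three separated scales the absolute rates follow as well. We have not found closed forms for $\delta$ and $C$ at arbitrary ratios, or for the overall factor $B$ when $|a_{13}|\gtrsim a_{12}$. The measured positions in $^6$Li still require corrections to the zero-range model. A measurement that separates the $\ket{23}$ products from the deep dimers would test eq.~(\ref{branch}) without a calibration of the densities.

\begin{thebibliography}{99}
\bibitem{note_numbers} The one-dimensional integrals were evaluated by hand with the trapezoidal rule. The step was $s_0/2$ in eq.~(\ref{F}) and $1/3$ in eq.~(\ref{delta}), where the leading error from the nearest poles was subtracted. The coefficients of $x_+$, $x_+^2$, $x_-^2$ and $q$ in ${\rm Im}\,L(is_0)$ are $0.441$, $-0.007$, $0.089$ and $0$. In the integral of eq.~(\ref{delta}) they are $0.725$, $0.013$, $0.868$ and $-0.763$. Modulo $\pi$, $\arg r_{\rm I}=2.355$ and $\arg r_{\rm II}=0.158$.
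\end{thebibliography}

\end{document}
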